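\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\renewcommand{\d}{\,\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T^2}
\newcommand{\E}{\mathbb E}
\newcommand{\hE}{\widehat{\mathbb E}}
\newcommand{\cF}{\mathscr F}
\newcommand{\cA}{\mathscr A}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[The nonlocal Cahn--Hilliard equation with multiplicative white noise]
{The two-dimensional nonlocal Cahn--Hilliard equation\\ with multiplicative space-time white noise}
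\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nonlocal Cahn--Hilliard equation with regular potential on the two-dimensional torus, driven by multiplicative space-time white noise. The problem is quasilinear and scaling-critical. When the noise is mollified at scale $\eps$ and has strength of order $\sigma|\log\eps|^{-1/2}$, we prove that martingale solutions converge to the solution of a deterministic nonlocal Cahn--Hilliard equation with a renormalized potential. This potential is found by running a coupled parabolic flow for the diffusion nonlinearity and the noise coefficient up to time $\sigma^2$. If the noise coefficient stays away from zero, the result holds for every $\sigma$, and phase separation is suppressed above a sharp critical strength. We also identify the non-Gaussian law of the solution on all intermediate scales. The proof rests on compensated compactness and needs no stability estimate for the stochastic equation.
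\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
A binary mixture cooled below its critical temperature demixes into regions dominated by one component. The classical model of this process is due to Cahn and Hilliard \cite{CH}. Starting from a lattice gas with long-range interactions, Giacomin and Lebowitz \cite{GL} derived a nonlocal model, whose constant-mobility form is
\begin{equation}\label{eq:NCH}
\partial_t\ph=\Delta\mu,\qquad \mu=a\ph-K*\ph+F'(\ph).
\end{equation}
Here $\ph$ is the concentration difference, $\mu$ is the chemical potential, $K$ is an interaction kernel with integral $a$, and $F$ is a double-well potential such as $F(r)=(r^2-1)^2/4$. Under the usual condition $\inf F''+a>0$, the function
\[
f_0(r):=ar+F'(r)
\]
is increasing, and \eqref{eq:NCH} is a quasilinear equation of second order.

Random forcing was introduced into the theory by Cook \cite{Cook}. Fluctuations of microscopic origin are naturally uncorrelated in space as well as in time. The local, fourth-order equation is smoothing enough to accommodate space-time white noise in up to three dimensions, even with a multiplicative coefficient \cite{DPD,CW}. For the nonlocal equation, the available results require spatially regular noise. Additive noise was treated in \cite{Corn}. Recently, Di Primio and Hurm \cite{DPH} constructed solutions for multiplicative noise of trace class and studied their local limit.

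In this work we ask what becomes of these solutions in two dimensions when the correlation length of the noise tends to zero. We consider
\begin{equation}\label{eq:SPDE}
\begin{cases}
\mathrm d\ph_\eps-\Delta\mu_\eps\d t=\lambda_\eps\, g(\ph_\eps)\d W^\eps&\text{in }(0,T)\times\T,\\
\mu_\eps=a\ph_\eps-K*\ph_\eps+F'(\ph_\eps)&\text{in }(0,T)\times\T,\\
\ph_\eps(0)=\ph_0&\text{in }\T,
\end{cases}
\qquad\quad \lambda_\eps^2=\frac{4\pi\sigma^2}{\log(1/\eps)},
\end{equation}
where $\mathrm dW^\eps$ is space-time white noise mollified in space at scale $\eps$, and the integral is It\^o's. The problem is critical: every dyadic scale between $\eps$ and $1$ contributes a variance of order $\lambda_\eps^2$. It therefore lies outside the theories of quasilinear singular equations \cite{OW,GH}, and outside the one-dimensional theory of \cite{DGG}. The logarithmic attenuation makes the total variance of order one.

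Limits of this kind are well understood for semilinear equations. We mention the linear heat equation \cite{BC,CSZ}, the Allen--Cahn equation \cite{HRW}, and the Burgers equation, whose invariant measure is Gaussian \cite{CGT}. The closest results are those of Dunlap and Gu \cite{DGu} and of Dunlap and Graham \cite{DGr} on the heat equation with nonlinear multiplicative noise (see \cite{CD} for long-range noise). They show that the noise coefficient evolves with the scale, and they describe the local statistics by a forward-backward stochastic differential equation. For nonlinear diffusion with additive noise, a flow of the nonlinearity is predicted by perturbative field theory \cite{AV,BFLR}. Equation \eqref{eq:SPDE} has both nonlinearities, and the usual tools do not reach it. There is no linear semigroup governing the dynamics and no explicit invariant measure. The $H^{-1}$-estimate for the difference of two solutions closes uniformly in $\eps$ only for small $\sigma$.

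We prove that both nonlinearities are renormalized, and that each drives the other. With $G=g^2$, they evolve by
\begin{equation}\label{eq:flowintro}
\partial_\tau f=\frac{G}{2f'}\,f'',\qquad \partial_\tau G=\frac{G}{2f'}\,G''.
\end{equation}
The solutions of \eqref{eq:SPDE} converge to the solution of \eqref{eq:NCH} with $f_0$ replaced by $f_{\sigma^2}$. Thus the noise disappears from the equation, but it changes the potential, and hence the phase diagram, by an amount of order one. For nondegenerate $g$ there is no restriction on $\sigma$. To our knowledge, no limit theorem was available for a critical quasilinear equation with multiplicative white noise.

The picture of a martingale indexed by the logarithm of the scale comes from \cite{DGu,DGr}, and \eqref{eq:flowintro} reduces to their flow when $f$ is linear. The use of a decoupling field goes back to \cite{MPY}. Our way of deriving the flow is different. We pass to the limit first, so that local averages become conditional expectations. A parabolic form of the div-curl lemma of Murat and Tartar \cite{Mu} then turns the equation into one inequality between martingale increments. We show that this inequality, together with the monotonicity of $f$, forces \eqref{eq:flowintro}.

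Section \ref{sec:main} contains the assumptions and the main results. The flow is constructed in Section \ref{sec:flow}, and uniform estimates are derived in Section \ref{sec:est}. In Section \ref{sec:limit} we pass to the limit, which we identify in Section \ref{sec:ident}. Section \ref{sec:transition} concerns the effect of the noise on phase separation.

\section{Preliminaries and main results}\label{sec:main}
\subsection{Functional setting and notation}
Let $\T=\R^2/\mathbb Z^2$, $Q=(0,T)\times\T$ and $H=L^2(\T)$. We write $\overline v$ for the spatial mean of $v$, and $\|v\|_*=\|(-\Delta)^{-1/2}v\|_H$ if $\overline v=0$. The symbol $C_b^\infty$ denotes bounded functions with bounded derivatives of all orders. Throughout, $p>2$ and $p'=p/(p-1)$. If $u\in L^p(Q)$ has zero spatial mean, $v\in L^{p'}(Q)$ and $\partial_tu=\Delta v$, then (see \cite[Theorem 4.2.5]{LR})
\begin{equation}\label{eq:chain}
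\frac12\frac{\mathrm d}{\mathrm dt}\|u\|_*^2=-\int_{\T}uv\d x .
\end{equation}

Random fields on $Q$ are extended by zero to $t\notin(0,T)$, and $L^n$ without further specification means $L^n(\Omega\times\R\times\T)$. We regard $\Omega\times Q$ as a probability space, with expectation $\av h=T^{-1}\E\int_Qh$. Fix an even probability density $\vartheta\in C_c^\infty((-1,1)\times B_1)$. For $s\in(0,1)$ we define the average at scale $\eps^s$ by
\[
S_sh(t,x)=\int\vartheta(t',x')\,h(t+\eps^{2s}t',x+\eps^sx')\d t'\d x',
\]
and we set $S_1h=h$. If $s<s'$, a parabolic translation of size $O(\eps^{s'})$ changes $S_sh$ by $O(\eps^{s'-s})\|h\|_{L^n}$ in $L^n$. In particular,
\begin{equation}\label{eq:tower}
\|S_sS_{s'}h-S_sh\|_{L^n}\le C\eps^{s'-s}\|h\|_{L^n},\qquad 1\le n\le\infty .
\end{equation}

\subsection{Structural assumptions}
\begin{enumerate}[label=\textbf{(A\arabic*)}]\itemsep0.3em
\item\label{A1} The kernel $K\in W^{1,1}(\T)$ is even, and $a=\int_{\T}K$.
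\item\label{A2} The potential $F$ is smooth, $F'(0)=0$, and
\[
c(1+|r|)^{p-2}\le f_0'(r)\le C(1+|r|)^{p-2}\qquad\forall\,r\in\R
\]
for some $p>2$ and $c,C>0$. The function $b_0=\log f_0'$ satisfies $b_0'\in C_b^\infty(\R)$. We put $C_0=\inf f_0'>0$.
\item\label{A3} The noise coefficient $g$ belongs to $C_b^\infty(\R)$, and $\sigma>0$. Moreover, $W^\eps=\rho_\eps*W$, where $W$ is a cylindrical Wiener process on $H$, $\rho_\eps=\eps^{-2}\rho(\cdot/\eps)$, and $\rho\in C_c^\infty(\R^2)$ is an even probability density.
\item\label{A4} The initial datum $\ph_0\in L^p(\T)$ is deterministic.
\end{enumerate}
\begin{remark}
Assumption \ref{A2} holds for every polynomial $F$ of degree at least four with $F'(0)=0$ and $\inf F''+a>0$. Since $\widehat K(k)\to0$ as $|k|\to\infty$, for each $\kappa>0$ and each $v$ with zero mean we have
\begin{equation}\label{eq:K}
(K*v,v)_H\le\kappa\|v\|_H^2+C_\kappa\|v\|_*^2,\qquad
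(\nabla K*v,\nabla v)_H\le\kappa\|\nabla v\|_H^2+C_\kappa\|v\|_H^2 .
\end{equation}
\end{remark}

\subsection{Main results}
\begin{defin}
A \emph{martingale solution} of \eqref{eq:SPDE} consists of a stochastic basis $(\Omega,\cF,(\cF_t),\mathbb P)$, a cylindrical Wiener process $W$, and an adapted process $\ph_\eps\in L^2(\Omega;C([0,T];H))\cap L^p(\Omega\times Q)$, such that $\ph_\eps,\mu_\eps\in L^2(\Omega;L^2(0,T;H^1(\T)))$ and \eqref{eq:SPDE} holds in $H^{-1}(\T)$.
\end{defin}
For fixed $\eps$ the noise is of trace class, and solutions are provided by the scheme of \cite{DPH}, which is written there for Neumann conditions. Our results hold for any choice of solutions, and their uniqueness is never used.

\begin{defin}
A \emph{regular solution of the flow} on $[0,\tau_1]$ is a pair of functions $(f_\tau(r),g_\tau(r))$, starting from $(f_0,g)$, such that $f'>0$, both $\log f'-b_0$ and $g$ belong to $C_b^\infty([0,\tau_1]\times\R)$, and
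\begin{equation}\label{eq:flow}
\partial_\tau f=Df'',\qquad \partial_\tau g=Dg''+\frac{g\,(g')^2}{2f'},\qquad\text{where } D=\frac{g^2}{2f'} .
\end{equation}
\end{defin}
Primes denote derivatives in $r$. The pair $(f_\tau,G_\tau)$, with $G_\tau=g_\tau^2$, then solves \eqref{eq:flowintro}.

\begin{prop}\label{prop:flow}
Let \ref{A2}--\ref{A3} hold. There is a maximal $\tau_*\in(0,\infty]$ such that the flow has a regular solution on $[0,\tau_1]$ for every $\tau_1<\tau_*$. This solution is unique and satisfies $f_\tau'\ge C_0$. If $\inf|g|>0$, then $\tau_*=\infty$.
\end{prop}

For $\sigma^2<\tau_*$ we define the \emph{renormalized potential} by $F_\sigma'(r)=f_{\sigma^2}(r)-ar$. The problem
\begin{equation}\label{eq:eff}
\partial_t\ph=\Delta\mu,\qquad\mu=a\ph-K*\ph+F_\sigma'(\ph),\qquad\ph(0)=\ph_0
\end{equation}
has a unique distributional solution $\ph\in L^p(Q)$. This follows from \eqref{eq:K} and the theory of monotone operators in $H^{-1}$ \cite[Chapter 4]{LR}. Our main result is the following.

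\begin{thm}\label{thm:main}
Let \ref{A1}--\ref{A4} hold and let $\sigma^2<\tau_*$; in particular, $\sigma$ is arbitrary if $\inf|g|>0$. Let $\ph_\eps$ be any martingale solutions of \eqref{eq:SPDE}, and let $(\ph,\mu)$ solve \eqref{eq:eff}. Then, for every $\chi\in C(\overline Q)$,
\[
\lim_{\eps\to0}\E\int_0^T\|\ph_\eps-\ph\|_{H^{-1}(\T)}^2\d t=0,\qquad
\lim_{\eps\to0}\E\Big|\int_Q\chi\,(\mu_\eps-\mu)\Big|=0 .
\]
\end{thm}

In general the convergence is not strong in $L^2$, and the next result describes the oscillations completely. Given a Brownian motion $\beta$, let $Z^r$ solve
\begin{equation}\label{eq:SDE}
\mathrm dZ_\theta=\frac{g_{\sigma^2-\theta}(Z_\theta)}{\sqrt{f'_{\sigma^2-\theta}(Z_\theta)}}\d\beta_\theta,\qquad Z_0=r,\qquad 0\le\theta\le\sigma^2 .
\end{equation}

\begin{thm}\label{thm:local}
In the setting of Theorem \ref{thm:main}, let $(t,x)$ be uniformly distributed in $Q$ and independent of $\ph_\eps$ and $\beta$. Then, for all $0<s_1<\dots<s_n\le1$,
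\[
\big(t,x,S_{s_1}\ph_\eps(t,x),\dots,S_{s_n}\ph_\eps(t,x)\big)\longrightarrow
\big(t,x,Z^{\ph(t,x)}_{\sigma^2s_1},\dots,Z^{\ph(t,x)}_{\sigma^2s_n}\big)\quad\text{in law}.
\]
Moreover, $F_\sigma'(r)=\E F'(Z^r_{\sigma^2})$ and $G_{\sigma^2}(r)=\E\,g^2(Z^r_{\sigma^2})$.
\end{thm}

Finally, nondegenerate noise produces a phase transition. Set $\kappa_K=\sup_{k\neq0}\widehat K(k)$. The condition $C_0<\kappa_K$ says that \eqref{eq:NCH} has a linearly unstable constant state.

\begin{cor}\label{cor:transition}
Let \ref{A1}--\ref{A4} hold, with $\inf|g|>0$ and $C_0<\kappa_K$. There is a unique $\sigma_c\in(0,\infty)$ such that $\inf f'_{\sigma_c^2}=\kappa_K$. If $\sigma<\sigma_c$, the limit equation \eqref{eq:eff} has linearly unstable constant states and nonconstant steady states. If $\sigma>\sigma_c$, all its solutions converge exponentially in $H^{-1}$ to their mean as $t\to\infty$.
\end{cor}

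\begin{remark}
Coefficients that vanish at the pure phases are allowed for $\sigma^2<\tau_*$. For them, the regular flow need not be global. If $g(r_0)=0\ne g'(r_0)$, then \eqref{eq:flow} gives $\partial_\tau g'=(g')^3/(2f_0'(r_0))$ at $r_0$, so that $\tau_*\le f_0'(r_0)/g'(r_0)^2$. For the linear heat equation this is the critical point of \cite{BC,CSZ}. We prove nothing beyond $\tau_*$, and we obtain neither a rate of convergence nor the macroscopic fluctuations.
\end{remark}

\section{The renormalization flow}\label{sec:flow}
This section contains the proof of Proposition \ref{prop:flow}. With $b=\log f'$, system \eqref{eq:flow} becomes
\begin{equation}\label{eq:gb}
\partial_\tau g=Dg''+\tfrac12e^{-b}g(g')^2,\qquad\partial_\tau b=Db''+e^{-b}gg'b',\qquad D=\tfrac12g^2e^{-b}.
\end{equation}
Conversely, a solution of \eqref{eq:gb} yields one of \eqref{eq:flow} through $f_\tau=f_0+\frac12\int_0^\tau g^2b'$. The maximum principle gives $b\ge\log C_0$. To construct solutions, we replace the data by their compositions $g^n$, $b_0^n$ with $r\mapsto n\sin(r/n)$. These are periodic, and their derivatives are bounded uniformly in $n$.

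\subsection{Local existence and uniqueness}
Replace $D$ by $D+1/n$. The periodic problem is then strictly parabolic, and has a smooth solution as long as its derivatives remain bounded. Let $z=(g,b-b_0^n)$ and $E_k=\sum_{j\le k}|\partial_r^jz|^2$, with $k\ge2$. Differentiate \eqref{eq:gb} $k$ times. Apart from the principal term, every term containing $\partial_r^{k+1}z$ carries the factor $ge^{-b}$, which is $O(\sqrt D)$. Such terms are absorbed by the dissipation $2D|\partial_r^{k+1}z|^2$. For $k\ge3$, the remaining terms are at most linear in $\partial_r^kz$. Hence $\mathcal L=\partial_\tau-(D+1/n)\partial_r^2$ satisfies
\[
\mathcal LE_2\le P(E_2),\qquad\mathcal LE_k\le P_k(E_{k-1})(1+E_k)\quad(k\ge3),
\]
with polynomials $P$, $P_k$ independent of $n$. The maximum principle bounds $E_2$ on an interval independent of $n$, and then every $E_k$ on the same interval. Letting $n\to\infty$ gives a regular solution.

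For the same reason, the difference $z$ of two regular solutions of \eqref{eq:gb} satisfies $|\partial_\tau z-Dz''|\le C(|z|+\sqrt D|z'|)$. Therefore $(\partial_\tau-D\partial_r^2)|z|^2\le C|z|^2$, and $z=0$.

\subsection{Global existence for nondegenerate noise}
Let $\inf|g|>0$ and fix $\tau_1<\infty$. We solve the periodic problem without the term $1/n$, in the unknowns $(G,b)$:
\[
\partial_\tau G=DG'',\qquad\partial_\tau b=Db''+\tfrac12e^{-b}G'b',\qquad\partial_\tau G'=(DG'')'.
\]
By the maximum principle, $G$ stays between $\inf g^2$ and $\sup g^2$, and $|G'|\le C$. The equation for $b$ thus has bounded coefficients, and $|b-b_0^n|\le C\tau$.

Fix $r_0$ and use the time variable $\tau e^{-b_0^n(r_0)}\in[0,\tau_1/C_0]$. On $|r-r_0|\le2$, the functions $G$ and $b-b_0^n(r_0)$ are bounded and solve uniformly parabolic linear equations with bounded coefficients and smooth data. All constants are independent of $r_0$ and $n$. The Krylov--Safonov estimate \cite[Chapter VII]{Li} bounds their H\"older norms up to the initial time. Schauder estimates \cite[Chapter IV]{Li}, applied first to $G$, then to $b$, and iterated, bound all their derivatives on $|r-r_0|\le1$. Since $e^{-b_0^n}\le1/C_0$, the bounds also hold in the variable $\tau$. The periodic solutions therefore exist up to $\tau_1$, and a subsequence converges to a regular solution. \qed

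\section{Uniform estimates with respect to $\eps$}\label{sec:est}
Let $P_t$ be the kernel of $e^{t\Delta}$ on $\T$, and let $R_\eps=\rho_\eps*\rho_\eps$. For $\alpha>0$ we introduce the stochastic convolution
\[
X^\alpha_\eps(t)=\lambda_\eps\int_0^te^{\alpha(t-t')\Delta}\big[g(\ph_\eps(t'))\d W^\eps(t')\big].
\]
It is driven by the \emph{actual} noise of \eqref{eq:SPDE}. Hence, almost surely,
\begin{equation}\label{eq:pair}
\partial_t(\ph_\eps-X_\eps^\alpha)=\Delta(\mu_\eps-\alpha X^\alpha_\eps).
\end{equation}
For $s\in(0,1)$, let $X^\alpha_{\eps,[s]}$ be the same integral restricted to $t-t'\ge\eps^{2s}$, and let $X^\alpha_{\eps,[1]}=X_\eps^\alpha$. Given $0<s<s'\le1$, we write
\[
Y_\eps=X^\alpha_{\eps,[s']}-X^\alpha_{\eps,[s]} .
\]
We use the convention $\cF_t=\cF_0$ for $t<0$.

\begin{lem}\label{lem:X}
The family $X_\eps^\alpha$ is bounded in $L^n$ for every $n<\infty$, and tends to zero in $L^2(\Omega\times(0,T);H^{-1})$. Moreover, $\limsup_\eps\|X^\alpha_{\eps,[s]}\|_{L^n}\le C_{n,\alpha}\sqrt s$. There are numbers $m_\eps\to\sigma^2(s'-s)/\alpha$ such that
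\begin{equation}\label{eq:BDG}
\E\big[Y_\eps(t,x)^{2n}\,\big|\,\cF_{t-\eps^{2s}}\big]\le c_nm_\eps^n,
\end{equation}
where $c_n$ depends only on $n$ and $\|g\|_\infty$.
\end{lem}
\begin{proof}
Let $I=(\eps^{2s'},\eps^{2s})$ if $s'<1$, and $I=(0,\eps^{2s})$ if $s'=1$. Put $\gamma=g(\ph_\eps)$, extended by zero. The variable $Y_\eps(t,x)$ is the terminal value of a martingale with quadratic variation
\begin{equation}\label{eq:QV}
[Y_\eps](t,x)=\lambda_\eps^2\int_I\iint P_{\alpha\ell}(x-y)P_{\alpha\ell}(x-y')R_\eps(y-y')\gamma(t-\ell,y)\gamma(t-\ell,y')\d y\d y'\d\ell .
\end{equation}
This is at most $\|g\|_\infty^2m_\eps$, where $m_\eps=\lambda_\eps^2\int_I(P_{2\alpha\ell}*R_\eps)(0)\d\ell$. The last integrand is at most $\min\{(8\pi\alpha\ell)^{-1}+C,\,C\eps^{-2}\}$. It is asymptotic to $(8\pi\alpha\ell)^{-1}$ when $\eps^2\ll\ell\ll1$. This gives the limit of $m_\eps$, and the Burkholder--Davis--Gundy inequality gives \eqref{eq:BDG}. The same computation with $I=(0,T)$ and $I=(\eps^{2s},T)$ gives the $L^n$-bounds. Finally, each Fourier coefficient of $X_\eps^\alpha(t)$ has second moment $O(\lambda_\eps^2)$.
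\end{proof}

\begin{lem}\label{lem:phi}
It holds that
\begin{enumerate}[(i)]
\item $\ph_\eps$ is bounded in $L^p$, and $f_0(\ph_\eps)$ is bounded in $L^{p'}$;
\item $\sup_{|y|\le L\eps}\|\ph_\eps(\cdot,\cdot+y)-\ph_\eps\|_{L^2}\to0$ for every $L$;
\item $S_s(K*\ph_\eps)-K*\ph_\eps\to0$ in $L^2$ for every $s\in(0,1)$.
\end{enumerate}
\end{lem}
\begin{proof}
Apply \eqref{eq:chain} to $u=\ph_\eps-X_\eps^1-\overline{\ph_0}$ and $v=\mu_\eps-X^1_\eps$. Since $rf_0(r)\ge c|r|^p$ and $p>2$, Young's inequality gives
\[
\int_Q|\ph_\eps|^p\le C+C\int_Q|X_\eps^1|^p,
\]
which proves (i). Next, It\^o's formula for $\|\ph_\eps\|_H^2$, the bound $f_0'\ge C_0$ and \eqref{eq:K} yield
\[
\|\nabla\ph_\eps\|_{L^2}^2\le C(1+\lambda_\eps^2R_\eps(0))\le C(1+\lambda_\eps^2\eps^{-2}).
\]
As $\lambda_\eps\to0$, (ii) follows. By (i), it suffices to prove (iii) when $K$ is a trigonometric polynomial. The equation shows that each Fourier coefficient of $\ph_\eps$ is equicontinuous in time with values in $L^{p'}(\Omega)$. This gives the convergence in $L^{p'}$, and we conclude by interpolation with (i).
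\end{proof}

\begin{lem}\label{lem:LLN}
We have $S_sX_\eps^\alpha-X^\alpha_{\eps,[s]}\to0$ in $L^2$. Moreover, for $0<q<s$,
\[
S_q\big(Y_\eps^2-m_\eps g^2(\ph_\eps)\big)\to0,\qquad
S_q\big(Y_\eps^{2n}-\E[Y_\eps^{2n}|\cF_{t-\eps^{2s}}]\big)\to0\qquad\text{in }L^1 .
\]
\end{lem}
\begin{proof}
Let $\Theta(t,x)$ be adapted, with uniformly bounded second moments and $\E[\Theta(t,x)|\cF_{t-\eps^{2s}}]=0$. Its values at times more than $\eps^{2s}$ apart are uncorrelated, so
\begin{equation}\label{eq:LLN}
\|S_q\Theta\|_{L^2}\le C\eps^{s-q}\qquad(q<s).
\end{equation}
This proves the last claim, and also that $S_q(Y_\eps^2-[Y_\eps])\to0$.

By Lemma \ref{lem:phi}(ii), replacing $y'$ by $y$ in the last factor of \eqref{eq:QV} causes an error $o(1)$ in $L^1$. The result is the space-time convolution of $\gamma^2$ with the kernel
\[
\lambda_\eps^2\mathbf 1_I(\ell)P_{\alpha\ell}(x)(P_{\alpha\ell}*R_\eps)(x).
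\]
This kernel is nonnegative, has mass $m_\eps$, is supported in $\ell\le\eps^{2s}$, and has first spatial moment $O(\eps^s)$. Hence $S_q([Y_\eps]-m_\eps\gamma^2)\to0$.

For the first claim, drop the indices $\alpha,\eps$ and take a small $\kappa>0$. By \eqref{eq:LLN}, $S_s(X-X_{[s+\kappa]})\to0$. By \eqref{eq:BDG}, the $L^2$-norms of $X_{[s+\kappa]}-X_{[s-\kappa]}$ and $X_{[s]}-X_{[s-\kappa]}$ are asymptotically $O(\sqrt\kappa)$. Finally, by the It\^o isometry, the increment of $X_{[s-\kappa]}$ over a parabolic distance $\eps^s$ has second moment at most
\[
C\eps^{2\kappa}+C\int_{\eps^{2(s-\kappa)}}^\infty\Big(\frac{\eps^{2s}}{\ell^2}+\frac{\eps^{4s}}{\ell^3}\Big)\d\ell\le C\eps^{2\kappa}.
\]
Thus $S_sX_{[s-\kappa]}-X_{[s-\kappa]}\to0$, and we let $\kappa\to0$.
\end{proof}

\section{Passage to the limit as $\eps\to0^+$}\label{sec:limit}
It suffices to prove the convergences in Theorems \ref{thm:main} and \ref{thm:local} along a subsequence of an arbitrary sequence $\eps\to0$. We extract subsequences without relabeling.

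\subsection{Averages as conditional expectations}
Let $h_\eps$ be bounded in $L^{p'}$. We call $s\in(0,1)$ \emph{regular} for $h_\eps$ if
\[
\lim_{q\to s}\limsup_{\eps\to0}\|S_qh_\eps-S_sh_\eps\|_{L^{p'}}=0 .
\]

\begin{lem}\label{lem:regular}
Along a subsequence, $\mathcal N(q)=\lim_\eps\|S_qh_\eps\|_{L^{p'}}$ exists for rational $q\in(0,1)$ and is nondecreasing. Every $s$ at which $\mathcal N$ has no jump is regular.
\end{lem}
\begin{proof}
Monotonicity follows from \eqref{eq:tower}. Let $q_1<q_2$ be rational, with $q,s\in(q_1,q_2)$. By \eqref{eq:tower} again, $S_qh_\eps$ and $S_sh_\eps$ have norms at most $\mathcal N(q_2)+o(1)$. Their midpoint has norm at least $\mathcal N(q_1)-o(1)$. The claim follows from the uniform convexity of $L^{p'}$.
\end{proof}

By \emph{fields} we mean the following countably many families:
\[
\ph_\eps,\qquad f_0(\ph_\eps),\qquad g^2(\ph_\eps),\qquad K*\ph_\eps,\qquad X_\eps^\alpha\quad(\alpha\in\mathbb Q,\ \alpha>0),
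\]
together with the fixed functions $\ph$, $f_{\sigma^2}(\ph)$ and $K*\ph$. Choose a countable dense set $\Sigma\subset(0,1)$ of exponents that are regular for all fields, and put $\Sigma_1=\Sigma\cup\{1\}$.

On the probability space $\Omega\times Q$, consider $(t,x)$ and all the variables $S_sh_\eps$, where $h_\eps$ is a field and $s\in\Sigma_1$. They are tight in $\R^{\mathbb N}$, so a subsequence converges jointly in law. We denote by $\hE$ the expectation under the limit law, and by $h_s$ the limit of $S_sh_\eps$. For the five families above, the limits are called
\[
U_s,\qquad M_s,\qquad\Gamma_s,\qquad B_s,\qquad X_s^\alpha .
\]
Then $U_s$ has a finite $p$-th moment, $M_s$ has a finite $p'$-th moment, and
\begin{equation}\label{eq:terminal}
M_1=f_0(U_1),\qquad\Gamma_1=g^2(U_1),\qquad B_s=B_1,
\end{equation}
the last by Lemma \ref{lem:phi}(iii). Let $\cA_s$ be generated by $(t,x)$ and all the $h_q$ with $q\le s$.

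Fix $s\in\Sigma$. A \emph{test variable} $\Psi$ is a nonnegative bounded Lipschitz function of finitely many generators of $\cA_s$. Let $\psi_\eps$ be the same function of the corresponding variables before the limit. Replace each $S_qh_\eps$ in $\psi_\eps$ by $S_{q-\kappa}h_\eps$. By regularity, this changes $\psi_\eps$ little in $L^1$ when $\kappa$ is small. The new function is asymptotically invariant under $S_{q'}$ for every $q'>s-\kappa$. Hence $\limsup_\eps\|S_{q'}\psi_\eps-\psi_\eps\|_{L^1}\to0$ as $q'\uparrow s$. Since $S_{q'}$ is self-adjoint, we obtain:
\begin{equation}\label{eq:test}
\text{if $\Xi_\eps$ is uniformly integrable and $S_q\Xi_\eps\to0$ in $L^1$ for all $q<s$, then }\av{\psi_\eps\Xi_\eps}\to0 .
\end{equation}

\begin{lem}\label{lem:mart}
For every field, $(h_s)_{s\in\Sigma_1}$ is an $(\cA_s)$-martingale. Let $s<s'$ in $\Sigma_1$, $\delta=\sigma^2(s'-s)$ and $Y=X^\alpha_{s'}-X^\alpha_s$. Then
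\begin{equation}\label{eq:Y}
\hE[Y^2|\cA_s]=\frac{\delta\,\Gamma_s}{\alpha},\qquad\hE[Y^{2n}|\cA_s]\le c_n\Big(\frac\delta\alpha\Big)^n .
\end{equation}
\end{lem}
\begin{proof}
By \eqref{eq:tower}, we may take $\Xi_\eps=h_\eps-S_sh_\eps$ in \eqref{eq:test}. This gives $h_s=\hE[h_1|\cA_s]$. By Lemma \ref{lem:LLN}, $Y$ is the limit of $Y_\eps$. Applying \eqref{eq:test} to the two expressions in that lemma, and using \eqref{eq:BDG}, gives \eqref{eq:Y}.
\end{proof}

\subsection{Compensated compactness}
Let $\mathcal C=(-2,2)\times B_2$.

\begin{lem}\label{lem:divcurl}
Let $u_n\rightharpoonup0$ in $L^p(\mathcal C)$ and $v_n\rightharpoonup0$ in $L^{p'}(\mathcal C)$, with $\partial_tu_n=\Delta v_n$. Then $\int\vartheta u_nv_n\to0$.
\end{lem}
\begin{proof}
Take $\chi\in C_c^\infty(\mathcal C)$ equal to $1$ near the support of $\vartheta$. The functions $\theta_n=(1-\Delta)^{-1}(\chi u_n)$ are bounded in $L^p(\R;W^{2,p}(\R^2))$, and $\partial_t\theta_n=\varrho_n-\chi v_n$, where
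\[
\varrho_n=(1-\Delta)^{-1}\big(u_n\partial_t\chi+v_n\chi+v_n\Delta\chi-2\operatorname{div}(v_n\nabla\chi)\big)
\]
is bounded in $L^{p'}(\R;W^{1,p'}(\R^2))$. By the Aubin--Lions--Simon theorem \cite[Corollary 4]{Si}, $\theta_n\to0$ in $L^p(\R;W^{1,p}(B_2))$. On the support of $\vartheta$ we have $u_n=\theta_n-\Delta\theta_n$ and $v_n=\varrho_n-\partial_t\theta_n$. Integration by parts, justified by mollification, gives
\[
\int\vartheta u_nv_n=\int\Big(\vartheta\theta_nv_n+\nabla\theta_n\cdot\nabla(\vartheta\varrho_n)+\tfrac12|\nabla\theta_n|^2\partial_t\vartheta-\partial_t\theta_n\,\nabla\vartheta\cdot\nabla\theta_n\Big).
\]
Every term tends to zero.
\end{proof}

A pair $(u_\eps,v_\eps)$ of linear combinations of fields is \emph{admissible} if $u_\eps$ is bounded in $L^p$, $\partial_tu_\eps=\Delta v_\eps$ in $Q$, and the negative part of $u_\eps v_\eps$ is uniformly integrable. The pair in \eqref{eq:pair} is admissible. Indeed, $\ph_\eps f_0(\ph_\eps)\ge0$, and the other terms of the product are bounded in $L^n$ for some $n>1$.

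\begin{lem}\label{lem:ineq}
Let $(u_\eps,v_\eps)$ be admissible, let $s<s'$ in $\Sigma_1$, and let $\varpi\in C([0,T])$ be nonnegative. Then
\[
\hE\big[(u_{s'}-u_s)(v_{s'}-v_s)\,\big|\,\cA_s\big]\le0,\qquad
\hE[\varpi u_sv_s]\le\liminf_{\eps\to0}\av{\varpi u_\eps v_\eps}.
\]
\end{lem}
\begin{proof}
We first show that, for each $s\in\Sigma$,
\begin{equation}\label{eq:factor}
S_s(u_\eps v_\eps)-S_su_\eps\,S_sv_\eps\to0\quad\text{in probability on }\Omega\times Q .
\end{equation}
Given $(\omega,t,x)$, define on $\mathcal C$
\[
\tilde u(t',x')=u_\eps(t+\eps^{2s}t',x+\eps^sx')-S_su_\eps(t,x),
\]
and define $\tilde v$ likewise. The expression in \eqref{eq:factor} equals $\int\vartheta\tilde u\tilde v$. Except for times $t$ in a set of vanishing measure, $\partial_{t'}\tilde u=\Delta\tilde v$. The norms of $\tilde u$ in $L^p(\mathcal C)$ and of $\tilde v$ in $L^{p'}(\mathcal C)$ are bounded in probability.

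For fixed $\chi\in C_c^\infty(\mathcal C)$, we claim that $\int\chi\tilde u\to0$ in probability. In this integral we may replace $u_\eps$ by $S_qu_\eps$ with $q>s$. By regularity, $S_qu_\eps$ is close to $S_{q'}u_\eps$ if $q'<s$ and $q-q'$ is small. The latter function is asymptotically constant at scale $\eps^s$, which proves the claim. The same holds for $\tilde v$.

By Lemma \ref{lem:divcurl} and a contradiction argument, the following holds for all $L,\kappa>0$. There are finitely many $\chi_i$ such that $|\int\vartheta\tilde u\tilde v|\le\kappa$ for every solution with norms at most $L$ whose integrals against the $\chi_i$ are small enough. This proves \eqref{eq:factor}.

Let $\Xi_\eps=S_{s'}(u_\eps v_\eps)$. Its negative part is uniformly integrable. By \eqref{eq:factor} and \eqref{eq:tower}, $\Xi_\eps$ and $S_s\Xi_\eps$ converge in law to $u_{s'}v_{s'}$ and $u_sv_s$, jointly with all the other variables. Let $T_L$ denote truncation at $\pm L$. Then
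\[
S_sT_L\Xi_\eps\le\min\{L,S_s\Xi_\eps\}+S_s(\Xi_\eps+L)_-,
\]
and the last term tends to zero in $L^1$ as $L\to\infty$, uniformly in $\eps$. Applying \eqref{eq:test} to $T_L\Xi_\eps-S_sT_L\Xi_\eps$, and then Fatou's lemma, we find
\[
\hE[\Psi\,T_L(u_{s'}v_{s'})]\le\hE[\Psi\min\{L,u_sv_s\}]+o_L(1)
\]
for every test variable $\Psi$. Letting $L\to\infty$ gives $\hE[u_{s'}v_{s'}|\cA_s]\le u_sv_s$. By the martingale property, this is the first claim.

Finally, \eqref{eq:factor} and Fatou's lemma give $\hE[\varpi u_sv_s]\le\liminf\av{(S_s\varpi)u_\eps v_\eps}$. We have $S_s\varpi\le\varpi+o(1)$ uniformly, with equality up to $o(1)$ outside a set of vanishing measure. The second claim follows, because $(u_\eps v_\eps)_-$ is uniformly integrable.
\end{proof}

For the pair \eqref{eq:pair}, in view of \eqref{eq:terminal}, Lemma \ref{lem:ineq} reads
\begin{equation}\label{eq:key}
\hE\big[(U_{s'}-U_s-Y)(M_{s'}-M_s-\alpha Y)\,\big|\,\cA_s\big]\le0,\qquad Y=X_{s'}^\alpha-X_s^\alpha .
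\end{equation}
Almost surely, \eqref{eq:Y} and \eqref{eq:key} hold for all rational $\alpha>0$ at once. We may therefore choose $\alpha$ in an $\cA_s$-measurable way.

\section{Identification of the limit}\label{sec:ident}
\subsection{The constitutive law at intermediate scales}
Set $\tau(s)=\sigma^2(1-s)$, and define
\[
y_s=f_{\tau(s)}^{-1}(M_s),\qquad e_s=\big(U_s-y_s,\ \Gamma_s-G_{\tau(s)}(y_s)\big)\in\R^2 .
\]
By \eqref{eq:terminal}, $e_1=0$. The next lemma propagates this identity to coarser scales. Its constants depend only on the flow on $[0,\sigma^2]$.

\begin{lem}\label{lem:step}
There are $\eta_0\in(0,1)$ and $C>0$ with the following property. Let $s<s'$ in $\Sigma_1$, with $\delta=\sigma^2(s'-s)\le1$. If $|e_{s'}|\le\eta\le\eta_0$ almost surely, then $|e_s|\le(1+C\delta)\eta+C\delta^{3/2}$ almost surely.
\end{lem}
\begin{proof}
We fix a regular conditional law given $\cA_s$ and write $\E_s$ for its expectation. Let $\tau=\tau(s')$, $f=f_\tau$, $G=G_\tau$ and $b=\log f'$. Put
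\[
y=f^{-1}(M_s),\qquad A=f'(y),\qquad w=y_{s'}-y,\qquad N(r)=\frac{f(y+r)-f(y)}A .
\]
Then $M_{s'}-M_s=AN(w)$, so $\E_sN(w)=0$. Choose a rational $\alpha$ with $|\alpha/A-1|\le\delta/2$; note that $\alpha\ge C_0/2$. With $Y$ as in \eqref{eq:key}, set
\[
z=Y\mathbf 1_{\{|Y|\le1\}},\qquad d=w-z,\qquad J=d\,(N(w)-N(z)).
\]
Finally, let $\bar e=\E_se_{s'}$ and $\nu=\E_s|e_{s'}-\bar e|^2$. Superscripts will denote components of these vectors.

\smallskip\noindent\emph{Step 1: $w$ is close to $z$.}
The function $f'$ is comparable to $(1+|r|)^{p-2}$. Hence the slope of $f$ between $r_1$ and $r_2$ is comparable to $(1+|r_1|+|r_2|)^{p-2}$. As $|z|\le1$, it follows that, uniformly in $y$,
\begin{equation}\label{eq:secant}
c|d|\le|N(w)-N(z)|\le C|d|(1+|d|)^{p-2}.
\end{equation}
In particular, $J\ge cd^2$. Also $N(0)=0$, $N'(0)=1$, and $N''$, $N'''$ are uniformly bounded on $[-2,2]$.

The second factor in \eqref{eq:key} has conditional mean zero, so we may add a constant to the first. Dividing by $A$, we obtain
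\[
\E_s\big[(d+\xi)(N(w)-N(z)+\zeta)\big]\le0,\qquad
\xi=e_{s'}^1-\bar e^{\,1}+z-Y,\qquad\zeta=N(z)-\frac\alpha AY .
\]
Here $|\zeta|\le C(Y^2+\delta|Y|)$. By \eqref{eq:Y},
\[
\E_s\zeta^2\le C\delta^2,\qquad\E_s(\xi^2+|\xi|^p)\le C(\nu+\delta^2).
\]
Distinguishing the cases $|d|\ge4|\xi|$ and $|d|<4|\xi|$, and using \eqref{eq:secant}, we get
\[
|\xi|\,|N(w)-N(z)|\le\tfrac14J+C(\xi^2+|\xi|^p).
\]
Since also $|d\zeta|\le\frac14J+C\zeta^2$, we conclude that
\begin{equation}\label{eq:J}
\E_sJ\le C(\nu+\delta^2).
\end{equation}

\smallskip\noindent\emph{Step 2: an It\^o formula.}
Let $\Phi=N$, or let $\Phi$ have bounded derivatives of orders one to three. We claim that
\begin{equation}\label{eq:Ito}
\E_s\Phi(w)=\Phi(0)+\Phi'(0)\E_sw+\frac{\delta\Gamma_s}{2A}\Phi''(0)+O(\mathcal E),\qquad
\mathcal E=\nu+\sqrt{\delta\nu}+\delta^{3/2}.
\end{equation}
Put $R(r)=\Phi(r)-\Phi(0)-\Phi'(0)r$. If $|d|\le1$, then $|R(w)-R(z)|\le C|d|(|z|+|d|)$. If $|d|>1$, then $|R(w)-R(z)|\le C(|d|+|N(w)-N(z)|)\le CJ$. By \eqref{eq:J}, $\E_s|R(w)-R(z)|\le C\mathcal E$. Moreover, $R(z)=\frac12\Phi''(0)z^2+O(|z|^3)$, and \eqref{eq:Y} gives
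\[
\E_sz^2=\delta\Gamma_s/A+O(\delta^2),\qquad\E_s|z|^3=O(\delta^{3/2}).
\]
This proves \eqref{eq:Ito}.

\smallskip\noindent\emph{Step 3: comparison with the flow.}
From now on $b'$, $G$, $G'$ and $G''$ are evaluated at $y$. We apply \eqref{eq:Ito} to $N$ and to $r\mapsto G_\tau(y+r)$. Since $\Gamma_s=\E_sG_\tau(y+w)+\bar e^{\,2}$, this gives
\begin{equation}\label{eq:means}
\E_sw=-\frac{\delta\Gamma_sb'}{2A}+O(\mathcal E),\qquad
\Gamma_s=G+G'\,\E_sw+\frac{\delta\Gamma_sG''}{2A}+\bar e^{\,2}+O(\mathcal E).
\end{equation}
In particular, $\Gamma_s=G+O(\eta+\delta+\mathcal E)$. We may thus replace $\delta\Gamma_s$ by $\delta G$ in \eqref{eq:means}, with an error $O(\delta\eta+\mathcal E)$. On the other hand, $\tau(s)=\tau+\delta$, and \eqref{eq:flowintro} yields
\[
y_s=y-\frac{\delta Gb'}{2A}+O(\delta^2),\qquad
G_{\tau+\delta}(y_s)=G+G'\,(y_s-y)+\frac{\delta GG''}{2A}+O(\delta^2).
\]
Since $U_s=y+\E_sw+\bar e^{\,1}$, we arrive at
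\[
e_s=\bar e+O(\delta\eta+\mathcal E).
\]

\smallskip\noindent\emph{Step 4: absorption of the variance.}
If $\eta=0$, then $\nu=0$ and we are done. Otherwise, $|\bar e|^2+\nu\le\eta^2$ implies $|\bar e|\le\eta-\nu/(2\eta)$. Therefore, for some constant $C_1\ge1$,
\[
|e_s|\le\eta-\frac\nu{2\eta}+C_1\big(\nu+\sqrt{\delta\nu}+\delta\eta+\delta^{3/2}\big).
\]
We have $C_1\sqrt{\delta\nu}\le\nu/(4\eta)+C_1^2\delta\eta$. If $\eta\le\eta_0:=1/(4C_1)$, then also $C_1\nu\le\nu/(4\eta)$. The claim follows.
\end{proof}

Fix $s\in\Sigma$ and iterate Lemma \ref{lem:step} along a partition of $[s,1]$ by points of $\Sigma_1$, with small mesh $\kappa$. The bounds remain $O(\sqrt\kappa)$, hence below $\eta_0$. Letting $\kappa\to0$ gives $e_s=0$, that is,
\begin{equation}\label{eq:law}
M_s=f_{\tau(s)}(U_s),\qquad\Gamma_s=G_{\tau(s)}(U_s)\qquad\forall\,s\in\Sigma_1 .
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}
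Consider
\[
u_\eps=\ph_\eps-X_\eps^1-\ph,\qquad v_\eps=\mu_\eps-X_\eps^1-\mu .
\]
This pair is admissible, since the product of a fixed function in $L^p$ or $L^{p'}$ with a bounded family in the dual space is uniformly integrable. Moreover, $u_\eps$ has zero mean and $u_\eps(0)=0$.

For $\Lambda>0$, set $\varpi(t)=e^{-\Lambda t}-e^{-\Lambda T}$. Along a subsequence, let
\[
\mathcal I=\lim_{\eps\to0}\frac1T\,\E\int_0^Te^{-\Lambda t}\|u_\eps\|_*^2\d t .
\]
We multiply \eqref{eq:chain} by $\varpi$ and integrate. Lemma \ref{lem:ineq} then gives
\begin{equation}\label{eq:energy}
\frac\Lambda2\mathcal I=-\lim_{\eps\to0}\av{\varpi u_\eps v_\eps}\le-\hE[\varpi u_sv_s]\qquad\forall\,s\in\Sigma .
\end{equation}
By \eqref{eq:law},
\[
u_s=U_s-\ph-X_s^1,\qquad v_s=f_{\tau(s)}(U_s)-f_{\sigma^2}(\ph)-X_s^1-(B_s-K*\ph).
\]
As $s\to0$, all moments of $X_s^1$ tend to zero by Lemmas \ref{lem:X} and \ref{lem:LLN}. Also $f_{\tau(s)}-f_{\sigma^2}=O(s)$ uniformly. Since $f'_{\sigma^2}\ge C_0$,
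\[
\hE[\varpi u_sv_s]\ge C_0\hE[\varpi u_s^2]-\hE[\varpi u_s(B_s-K*\ph)]-o_s(1).
\]
By Lemma \ref{lem:X}, $K*X^1_\eps\to0$ in $L^2$. Using $p>2$, \eqref{eq:K} and Jensen's inequality, we find
\[
\hE[\varpi u_s(B_s-K*\ph)]=\lim_{\eps\to0}\av{\varpi\,S_su_\eps\,(K*S_su_\eps)}\le\frac{C_0}2\hE[\varpi u_s^2]+C_2\mathcal I,
\]
where $C_2$ is independent of $s$ and $\Lambda$. With $\Lambda=2C_2+2$, \eqref{eq:energy} becomes
\[
\mathcal I+\frac{C_0}2\hE[\varpi u_s^2]\le o_s(1).
\]
Hence $\mathcal I=0$, which together with Lemma \ref{lem:X} proves the first convergence. We also obtain
\begin{equation}\label{eq:start}
U_s\to\ph(t,x)\quad\text{in probability as }s\to0,\ s\in\Sigma .
\end{equation}

The martingale $M_s$ is uniformly integrable, so \eqref{eq:law} and \eqref{eq:start} give
\[
\lim_{\eps\to0}\av{|S_sf_0(\ph_\eps)-f_{\sigma^2}(\ph)|}=\hE|M_s-f_{\sigma^2}(\ph)|\to0\qquad\text{as }s\to0 .
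\]
For $\chi\in C(\overline Q)$, we have $\int_Q\chi\,(f_0(\ph_\eps)-S_sf_0(\ph_\eps))\to0$ in $L^1(\Omega)$. Moreover, $K*\ph_\eps\to K*\ph$ in $L^2$. The second convergence follows. \qed

\subsection{Proof of Theorem \ref{thm:local}}
The coefficient in \eqref{eq:SDE} belongs to $C_b^\infty$. Fix $s''\in\Sigma_1$ and $\Theta\in C_b^\infty(\R)$. Then
\[
\Theta_s(r)=\E[\Theta(Z_{\sigma^2s''})\,|\,Z_{\sigma^2s}=r]
\]
is smooth with bounded derivatives, and $\partial_s\Theta_s+\sigma^2D_{\tau(s)}\Theta_s''=0$.

Return to the proof of Lemma \ref{lem:step}, with $s<s'\le s''$. We now know that $\nu=0$, $U_{s'}=y+w$, $U_s=y+\E_sw$ and $\E_sw=O(\delta)$. Thus \eqref{eq:Ito} and \eqref{eq:law} give
\[
\hE[\Theta_{s'}(U_{s'})|\cA_s]=\Theta_{s'}(U_s)+\delta D_{\tau(s')}(U_s)\Theta_{s'}''(U_s)+O(\delta^{3/2})=\Theta_s(U_s)+O(\delta^{3/2}).
\]
Summing over fine partitions shows that $\hE[\Theta(U_{s''})|\cA_s]=\Theta_s(U_s)$. So $(U_s)$ is an $(\cA_s)$-Markov process with the transition probabilities of $(Z_{\sigma^2s})$. By \eqref{eq:start}, it starts from $\ph(t,x)$. This proves the convergence for exponents in $\Sigma_1$.

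For the field $\ph_\eps$ and $s\in\Sigma$, we have $\lim_\eps\|S_s\ph_\eps\|_{L^{p'}}^{p'}=T\,\hE|U_s|^{p'}$. This quantity extends continuously to $(0,1)$. By \eqref{eq:tower}, the function $\mathcal N$ of Lemma \ref{lem:regular} then has no jumps, so every exponent is regular for $\ph_\eps$. The convergence for arbitrary exponents follows by approximation.

Finally, by \eqref{eq:flowintro} and It\^o's formula, $Z_\theta$, $f_{\sigma^2-\theta}(Z_\theta)$ and $G_{\sigma^2-\theta}(Z_\theta)$ are martingales. This gives the two representation formulas. \qed

\section{Suppression of phase separation}\label{sec:transition}
We prove Corollary \ref{cor:transition}. The function $A_\tau=f_\tau'$ solves $\partial_\tau A=(DA')'$. It tends to infinity as $|r|\to\infty$, locally uniformly in $\tau$. Hence $\iota(\tau)=\min A_\tau$ is attained and continuous, and it is strictly increasing by the strong maximum principle.

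For $L>C_0$, the function $z=(L-A)_+$ has compact support in $r$, and
\[
\frac{\mathrm d}{\mathrm d\tau}\int_\R z^2=-2\int_\R D(z')^2\le-\frac{\inf g^2}{L}\int_\R(z')^2 .
\]
Thus $\|z\|_{L^2(\R)}$ is bounded, and $\|z'\|_{L^2(\R)}\to0$ along a sequence $\tau\to\infty$. Along it, $\|z\|_\infty^2\le2\|z\|_{L^2(\R)}\|z'\|_{L^2(\R)}\to0$. As $L$ is arbitrary, $\iota(\tau)\to\infty$. Since $\iota(0)=C_0<\kappa_K$, there is exactly one $\sigma_c>0$ with $\iota(\sigma_c^2)=\kappa_K$.

If $\sigma>\sigma_c$, then \eqref{eq:chain} gives
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|\ph-\overline{\ph_0}\|_*^2\le-(\iota(\sigma^2)-\kappa_K)\|\ph-\overline{\ph_0}\|_H^2,
\]
and exponential decay follows.

If $\sigma<\sigma_c$, there are $r\in\R$ and $k\ne0$ with $f'_{\sigma^2}(r)<\widehat K(k)$, so the constant $r$ is linearly unstable. Consider the free energy
\[
\int_{\T}\Big(\frac a2v^2+F_\sigma(v)-\frac12\,v\,(K*v)\Big)\d x\qquad\text{on }\{v\in L^p(\T):\overline v=r\}.
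\]
Its local part is convex and coercive, and its nonlocal part is weakly continuous and quadratic. Since $p>2$, a minimizer exists. It has constant chemical potential, so it is a steady state of \eqref{eq:eff}. It is not constant, because the second variation at $r$ is negative in the direction $\cos(2\pi k\cdot x)$. \qed

\end{document}
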